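# A short proof of Anderson's theorem on static vacuum blow-ups of Yamabe metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson proved that, under natural hypotheses, degenerating Yamabe metrics on a 3-manifold have a non-flat static vacuum solution as a blow-up limit. He finds the base points by an inductive descent through an unbounded number of scales. We replace the descent by a single choice: blow up where the squared potential divided by the curvature radius is largest. Non-flatness then follows from a short argument on the unit ball. We also correct one clause in the introductory statement of the theorem.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian 3-manifold, with scalar curvature $s$ and trace-free Ricci tensor $z$. Unmarked norms and inner products are those of $L^2$. The linearization $L$ of the scalar curvature has adjoint
$$L^*v=\nabla^2v-(\Delta v)g-v\operatorname{Ric}.$$
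Taking the trace and rearranging gives
$$\Delta v=-\tfrac12(sv+\operatorname{tr}L^*v),\qquad v\operatorname{Ric}=\nabla^2v-(\Delta v)g-L^*v.\tag{1}$$
A *static vacuum solution* is a pair $(g,v)$, on an open 3-manifold, satisfying
$$v\operatorname{Ric}=\nabla^2v,\qquad \Delta v=0.$$
It is a *weak* solution if $g,v\in W^{2,2}_{\rm loc}$ and the equations hold almost everywhere.

For a Yamabe metric, the Berger–Ebin splitting [BE] gives orthogonal decompositions
$$z=\xi+L^*f\quad(L\xi=0),\qquad z=z^T+L^*q\quad\Big(Lz^T=\text{const},\ \int q=0\Big).$$
We call $u=1+f$ a *potential* of $g$. It is unique modulo $\ker L^*$. As in [A1, §3.6], any choice is allowed.

**Theorem A (Anderson).** *Let $g_i$ be unit-volume Yamabe metrics on $M$, with $s_i\ge -s_0$ and potentials $u_i$. Assume that, for some $\nu_0>0$,*

(i) *$\operatorname{vol}B(x,r)\ge\nu_0r^3$ for all $x$ and all $r\le\operatorname{diam}(M,g_i)$.*

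**(I)** *For any points $x_i$ there are $r_i\to0$ such that a subsequence of $(M,r_i^{-2}g_i,x_i)$ converges on the unit ball to a weak static vacuum solution. If the curvature radius at $x_i$ tends to zero, it may be taken as $r_i$.*

**(II)** *Assume also that, for some $K$ and $\delta_0>0$,*

(ii) *$\|z_i^T\|^2\le K$;*

(iii) *$\int_{U_{\delta_0}}|z_i|^2\to\infty$, where $U_{\delta_0}=\{|u_i|/\sup|u_i|\ge\delta_0\}$.*

*Then, along a subsequence, there are $x_i\in U_{\delta_0}$, $y_i\in M$ and $r_i\to0$ with*
$$d_{g_i}(x_i,y_i)\to0,\qquad |z_i|(x_i)\to\infty,\qquad |z_i|(y_i)\to\infty,$$
*such that $(M,r_i^{-2}g_i,y_i)$ converges strongly in $W^{2,2}_{\rm loc}$, on a domain containing the base point, to a smooth non-flat static vacuum solution with $v>0$.*

*In both parts, $v$ is a limit of constant multiples of $u_i$.*

As in [A1], the solution in (I) may be flat or have $v\equiv0$. The substance is (II). Anderson's precise formulation of it, [A1, Theorem 3.10], assumes a weaker non-collapsing condition. We prove that formulation too, in §5.

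**A correction.** The introductory statement in [A1] places the base points $y_i$ themselves in $U_{\delta_0}$. Anderson's proof does not give this. His Theorem 3.10 asserts $d(x_i,y_i)\to0$, as above, and his Remarks 3.16(ii) and 5.6 say that the limit may lie where $u_i\to0$. In §6 we show that the printed clause is false.

**Previous work.** The only earlier proof I know is Anderson's. It constructs a chain of base points, of unbounded length, at decreasing scales, and carries estimates for the potential along the chain [A1, Lemmas 3.8 and 3.11–3.14]. It uses two notions of "buffered" point and the analyticity of static solutions, and it has three cases according to the sign of $\lim s_i$. In the sequel, Anderson calls the construction "quite delicate and involved" and avoids it by changing the variational problem [A2, §1].

**What is new.** The proof in §3 needs no descent, buffering, analyticity or Liouville theorem, and it treats all signs of $s$ together. Let $\rho$ be the curvature radius. We maximize $u^2/\rho$ and normalize $u$ and $\rho$ to equal $1$ at the maximum point $y$. Then
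$$u^2\le\rho\le1+d(y,\cdot).$$
This forces $|\nabla u|(y)\le\frac12$. In a flat limit $\nabla u$ is parallel, so $u>\frac12$ on the unit ball, and hence $\rho\ge\frac14$ there. Curvature then cannot be lost in the limit, which contradicts flatness.

Point selection with a cutoff is a standard device in blow-up arguments. The new ingredients are the weight $u^2/\rho$ and this use of it. Lemma 1 is essentially Anderson's Proposition 3.1 and Theorem 3.4, and Lemma 2 condenses identities from his §2. Both are proved here, and no result of [A1] is assumed. The proof of Theorem A occupies §§2–4.

## 2. Limits of almost static metrics

We use three standard facts.

**Compactness** ([A3]; [P, Theorems 2.2 and 5.4]; the local harmonic radius estimate is also stated in [Sm, §2]). Call a sequence of balls $B(p_i,R)$ in complete 3-manifolds *controlled* if for each $R'<R$ there is $b>0$ such that, for large $i$ and all $x\in B(p_i,R')$,
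$$\int_{B(x,b)}|\operatorname{Ric}|^2\le b^{-1},\qquad \operatorname{vol}B(x,r)\ge br^3\quad(r\le b).$$
In dimension three the first condition bounds the full curvature tensor in $L^2$.

A subsequence of a controlled sequence converges to a ball $B(p,R)$ with a $W^{2,2}_{\rm loc}$ metric $g$, whose smaller concentric closed balls are compact. Distances from the base points converge locally uniformly. The limit is covered by limits of harmonic charts, of uniform size on each $B(p_i,R')$, in which the $g_i$ are uniformly positive definite and converge weakly in $W^{2,2}$.

All convergence is measured in these charts. By Sobolev embedding, $g_i$ is bounded in $C^{1/2}$ and converges in $C^0\cap W^{1,4}$. In particular, $\operatorname{Ric}_i\rightharpoonup\operatorname{Ric}$ in $L^2_{\rm loc}$.

**Interior estimate** [GT, Theorem 9.11]. In these charts $\Delta_i=g_i^{kl}\partial_k\partial_l$. For balls $B'\Subset B$, with $C$ independent of $i$,
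$$\|\phi\|_{W^{2,2}(B')}\le C\big(\|\Delta_i\phi\|_{L^2(B)}+\|\phi\|_{L^2(B)}\big).\tag{2}$$

**Harnack inequality** [GT, Theorems 8.17 and 8.18]. If $\phi\ge0$ and $\Delta_i\phi+c\phi=H$ on $B$, with $|c|\le1$, then
$$\sup_{B'}\phi\le C\big(\inf_{B'}\phi+\|H\|_{L^2(B)}\big).$$

**Lemma 1.** *Let $B(p_i,R)$ be controlled, with $\sup|s_i|\to0$. Let $v_i$ be smooth functions, bounded in $L^2$ on each smaller concentric ball, with $\|L^*v_i\|\to0$. Then, along a subsequence, $v_i\to v$ strongly in $W^{2,2}_{\rm loc}$, hence locally uniformly, and $(g,v)$ is a weak static vacuum solution.*

*On $\{v\ne0\}$ the solution is smooth, $\operatorname{Ric}_i\to\operatorname{Ric}$ strongly in $L^2_{\rm loc}$, and $g_i\to g$ strongly in $W^{2,2}_{\rm loc}$.*

*Proof.* We first note:

$(*)$ If $\phi_i$ is bounded in $L^2_{\rm loc}$ and $\Delta_i\phi_i$ converges in $L^2_{\rm loc}$, then a subsequence of $\phi_i$ converges in $W^{2,2}_{\rm loc}$.

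Indeed, (2) bounds $\phi_i$ in $W^{2,2}_{\rm loc}$, so a subsequence converges in $L^2_{\rm loc}$. Now apply (2) to $\phi_i-\phi_j$, using
$$\Delta_i(\phi_i-\phi_j)=\Delta_i\phi_i-\Delta_j\phi_j+(g_j^{kl}-g_i^{kl})\partial_k\partial_l\phi_j\to0\quad\text{in }L^2_{\rm loc}.$$

By (1), $\Delta_iv_i\to0$ in $L^2_{\rm loc}$, so $(*)$ gives $v_i\to v$ with $\Delta v=0$. Both $\partial v_i$ and the Christoffel symbols converge in $L^4_{\rm loc}$, so the Hessians converge in $L^2_{\rm loc}$. By (1) again,
$$v_i\operatorname{Ric}_i\to\nabla^2v\quad\text{strongly in }L^2_{\rm loc}.$$
Thus $v\operatorname{Ric}=\nabla^2v$. Dividing by $v_i$ gives strong convergence of $\operatorname{Ric}_i$ where $v\ne0$.

In harmonic coordinates,
$$g^{kl}\partial_k\partial_lg_{mn}=-2\operatorname{Ric}_{mn}+Q_{mn}(g,\partial g),\tag{3}$$
with $Q$ quadratic in $\partial g$. On $\{v\ne0\}$ the right side for $g_i$ converges in $L^2_{\rm loc}$, so $(*)$ gives strong convergence of $g_i$.

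Smoothness is the usual bootstrap [GT, Lemma 9.16 and Theorem 9.19]. Since $g\in C^{1/2}\cap W^{1,6}$ and $\Delta v=0$, we have $v\in C^{2,1/2}$. Substitute $\operatorname{Ric}=v^{-1}\nabla^2v$ in (3). This gives first $g\in W^{2,3}$, and then $g\in W^{2,p}$ for all finite $p$. Schauder theory, applied alternately to $v$ and $g$, finishes the proof. ∎

## 3. The non-flat blow-up

Fix $\kappa\in(0,1]$. A *curvature radius* on $(M,g)$ will mean a 1-Lipschitz function $\rho:M\to(0,1]$ such that, for every $x$:

- **(R1)** $\operatorname{vol}B(x,r)\ge\kappa r^3$ for $r\le\rho(x)$;
- **(R2)** $\rho(x)\int_{B(x,\rho(x))}|\operatorname{Ric}|^2\le\kappa^{-1}$;
- **(R3)** $\rho(x)\int_{B(x,\rho(x))}|\operatorname{Ric}|^2\ge\kappa$ if $\rho(x)<1$.

The volume and curvature inequalities are preserved by the rescaling $\hat g=r^{-2}g$, $\hat\rho=\rho/r$. So rescaled balls are controlled whenever $\hat\rho_i$ is bounded away from zero on each smaller concentric ball. Under the same rescaling,
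$$\hat s=r^2s,\qquad \|L^*_{\hat g}w\|_{\hat g}^2=r\,\|L_g^*w\|_g^2.\tag{4}$$

**Theorem B.** *Let $(M_i,g_i)$ be closed 3-manifolds with curvature radii $\rho_i$, for a fixed $\kappa$. Suppose smooth functions $w_i$ and points $x_i$ satisfy*
$$|s_i|\le C,\quad \|L^*w_i\|\le C,\quad w_i\le1,\quad w_i(x_i)\ge\delta>0,\quad \rho_i(x_i)\to0.$$
*Then there are points $y_i$ with $d(x_i,y_i)\to0$, $r_i:=\rho_i(y_i)\to0$ and $w_i(y_i)>0$, such that a subsequence of*
$$\big(M_i,\ r_i^{-2}g_i,\ w_i/w_i(y_i),\ y_i\big)$$
*converges on the unit ball, as in Lemma 1, to a static vacuum solution $(B(y,1),g,v)$. The component $\Omega$ of $\{v>\frac12\}\cap B(y,1)$ containing $y$ is not flat.*

*Proof.* **Step 1: the base point.** Write $t^+=\max(t,0)$. Put $\ell_i=\rho_i(x_i)^{1/2}$ and $\eta_i=(\ell_i-d(x_i,\cdot))^+$. Let $y_i$ maximize
$$\frac{\eta_i\,(w_i^+)^2}{\rho_i}.$$
The value at $x_i$ is at least $\delta^2/\ell_i$, which tends to infinity. Hence $w_i(y_i)>0$ and $d(x_i,y_i)<\ell_i\to0$. Since $\eta_i\le1$ and $w_i^+\le1$, we also get
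$$\frac{r_i}{\eta_i(y_i)}\to0,\qquad \frac{r_i}{w_i(y_i)^2}\to0.\tag{5}$$

From now on use the metric $\hat g_i=r_i^{-2}g_i$. Put $\hat\rho_i=\rho_i/r_i$ and $v_i=w_i/w_i(y_i)$, and let $d_i$ be the distance from $y_i$. By (4) and (5), $\sup|\hat s_i|\to0$ and $\|L^*v_i\|\to0$.

On $B(y_i,2)$ we have $\eta_i\ge\eta_i(y_i)-2r_i=(1-o(1))\eta_i(y_i)$. Maximality and the Lipschitz property of $\hat\rho_i$ therefore give
$$(1-o(1))\,(v_i^+)^2\ \le\ \hat\rho_i\ \le\ 1+d_i\qquad\text{on }B(y_i,2).\tag{6}$$

**Step 2: the limit.** Pass to a subsequence along which
$$\inf_{B(y_i,1)}\hat\rho_i\to a\in[0,1].$$
The balls $B(y_i,1+a)$ are controlled. If $a=0$, this follows from $\hat\rho_i\ge1-d_i$. If $a>0$, it follows from $\hat\rho_i\ge a-(d_i-1)^+-o(1)$.

By (6), $\phi_i=2-v_i$ is nonnegative on these balls for large $i$. It satisfies $\phi_i(y_i)=1$ and, by (1),
$$\Delta\phi_i+\tfrac12\hat s_i\phi_i=\hat s_i+\tfrac12\operatorname{tr}L^*v_i.$$
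Harnack's inequality, applied along chains of charts starting at $y_i$, bounds $v_i$ on each smaller concentric ball.

Lemma 1 now gives a static limit $(g,v)$ on $B(y,1+a)$. It satisfies $v(y)=1$ and $(v^+)^2\le1+d(y,\cdot)$, and it is smooth near $y$. Differentiating along geodesics from $y$ gives
$$|\nabla v|(y)\le\tfrac12.$$

**Step 3: non-flatness.** Suppose $\Omega$ is flat. Then $\nabla^2v=0$ on $\Omega$, so $|\nabla v|\le\frac12$ throughout $\Omega$. A path from $y$ of length less than $1$ cannot leave $\Omega$, because at its first exit point we would still have $v>\frac12$. Hence $\Omega=B(y,1)$.

For each small $\tau>0$, uniform convergence and (6) give $\hat\rho_i\ge\frac14-o(1)$ on $B(y_i,1-\tau)$. The Lipschitz property then gives $a\ge\frac14-\tau$. So $a>0$, and the limit extends beyond the closed unit ball.

On that closed ball, continuity gives $v\ge\frac12$ and $\operatorname{Ric}=0$. By Lemma 1, the Ricci tensors converge strongly in $L^2$ on a neighborhood of it. Together with (R3), this yields
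$$\kappa\le\limsup_{i\to\infty}\int_{B(y_i,1)}|\operatorname{Ric}_{\hat g_i}|^2\le\int_{\overline B(y,1)}|\operatorname{Ric}_g|^2=0,$$
a contradiction. ∎

## 4. Proof of Theorem A

**Lemma 2.** *A potential of a unit-volume Yamabe metric satisfies*
$$\|L^*u\|\le|s|,\qquad \|L^*u\|\le\big(\|z^T\|+|s|\big)\max u^+.$$

*Proof.* Put $\psi=1+q$, so that $\int\psi=1$. Since $L^*1=-z-\frac s3g$,
$$L^*u=-\xi-\tfrac s3g,\qquad L^*\psi=-z^T-\tfrac s3g.$$
The tensor $\xi$ is orthogonal to the image of $L^*$. This gives the first bound. It also gives, for every smooth $\phi$,
$$\langle L^*u,L^*\phi\rangle=-\frac s3\int\operatorname{tr}L^*\phi=\frac{s^2}3\int\phi.\tag{7}$$
Taking $\phi=u$ and $\phi=\psi$, we obtain
$$\|L^*u\|^2\le\frac{s^2}{3}\max u^+=\langle L^*u,L^*\psi\rangle\max u^+.$$
The second bound follows by Cauchy–Schwarz. ∎

The scalar curvature of a unit-volume Yamabe metric is at most that of the unit-volume round sphere [Au]. Thus $|s_i|$ is bounded. Define
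$$\rho_i(x)=\sup\Big\{r\le1:\ r\int_{B(x,r)}|\operatorname{Ric}_i|^2\le1\Big\}.$$
This function is positive. It is 1-Lipschitz because $B(x',r-d(x,x'))\subset B(x,r)$. If $\rho_i(x)<1$, the defining inequality is an equality at $r=\rho_i(x)$. By (i) and $\operatorname{vol}M=1$, it is therefore a curvature radius with $\kappa=\min(\nu_0,1)$.

**Proof of (I).** Take any $r_i\to0$ with $0<r_i\le\rho_i(x_i)$. The rescaled unit balls $B_i$ about $x_i$ are controlled. Put $v_i=u_i/\max(1,\|u_i\|_{L^2(B_i)})$, with the norm taken in the rescaled metric. By Lemma 2 and (4), Lemma 1 applies. ∎

**Proof of (II).** Put $J_i=\int_{U_{\delta_0}}|z_i|^2$ and $A_i=U_{\delta_0}\cap\{|z_i|^2\ge J_i/2\}$. Since the volume is $1$, we have $\int_{A_i}|z_i|^2\ge J_i/2$.

Let $x_i$ minimize $\rho_i$ on $A_i$, and write $r=\rho_i(x_i)$. A maximal $r$-separated subset of $A_i$ has at most $8/(\kappa r^3)$ points. The $r$-balls about these points cover $A_i$, and on each of them $\int|z_i|^2\le1/r$. Hence
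$$J_i/2\le 8/(\kappa r^4).$$
So $\rho_i(x_i)\to0$. Also $|z_i|(x_i)\to\infty$, because $x_i\in A_i$.

Put $w_i=\pm u_i/\sup|u_i|$, with the sign chosen so that $w_i(x_i)\ge\delta_0$. By Lemma 2 and (ii), $\|L^*w_i\|$ is bounded. Theorem B gives strong convergence to a smooth non-flat solution on $\Omega$.

It remains to arrange $|z_i|(y_i)\to\infty$. Choose a compact ball in $\Omega$ on which $\int|\operatorname{Ric}|^2>0$. There $\hat z_i\to\operatorname{Ric}$ in $L^2$, so the maximum of $|\hat z_i|$ on this ball is at least some $c>0$ for large $i$. Move $y_i$ to a point attaining the maximum, keep $r_i$, and pass to a subsequence along which these points converge. The limit domain is unchanged, $d_{g_i}(x_i,y_i)\to0$ still holds, and $|z_i|(y_i)\ge cr_i^{-2}\to\infty$. ∎

## 5. Anderson's precise formulation

We use Anderson's definitions as he corrected them in [A2, §2]. Fix a sufficiently small constant $c_0>0$, and call a ball $B(p,t)$ *bad* if
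$$t^4\int_{B(p,t)}|\operatorname{Ric}|^2>c_0\operatorname{vol}B(p,t).$$
His radius $\rho(x)$, truncated at $1$, is the supremum of the $r\le1$ for which $B(x,r)$ contains no bad ball. Sub-balls are taken with $t\le2r$, which is automatic unless $B(x,r)=M$. His weak non-collapsing hypothesis implies that, for some $\nu>0$,
$$\operatorname{vol}B(x,r)\ge\nu r^3\qquad(r\le\rho(x)).\tag{8}$$
A point $y$ is *$(\rho,c)$-buffered* if
$$\rho(y)^4\int_{B(y,(1-c)\rho(y))}|\operatorname{Ric}|^2\ge c\,c_0\operatorname{vol}B(y,\rho(y)).$$

**Corollary** ([A1, Theorem 3.10 and §§3.5–3.6]). *Let $g_i$ be unit-volume Yamabe metrics satisfying $s_i\ge-s_0$ and (8). Put $T_i=\max u_i$. Suppose that $\rho_i(x_i)\to0$ and $u_i(x_i)\ge\delta_0T_i>0$, and that either $\inf_i T_i>0$ or (ii) holds.*

*Then the conclusion of Theorem B holds for $w_i=u_i/T_i$ and Anderson's radius. Moreover, for large $i$ in the subsequence, $0<u_i(y_i)<T_i$ and $y_i$ is $(\rho,c)$-buffered for every sufficiently small fixed $c>0$.*

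*Proof.* The function $\rho$ is positive and 1-Lipschitz as before, and (R1) is (8).

For (R2), put $r=\rho(x)$, $V=r^{-3}\operatorname{vol}B(x,r)$ and $I=r\int_{B(x,r)}|\operatorname{Ric}|^2$. The Petersen–Wei volume comparison [PW, Theorem 1.1] gives $V\le C_1(1+I)$, with $C_1$ universal. By definition $I\le c_0V$. So $I\le1$ and $V\le2C_1$ once $c_0\le1/(2C_1)$.

For (R3), let $\rho(x)<r<1$. The radii of the bad balls in $B(x,r)$ have positive infimum. Choose a bad ball $B(p,t)$ whose radius is less than twice this infimum. Then $\rho(p)\ge t/4$, so (8) gives
$$2r\int_{B(x,r)}|\operatorname{Ric}|^2\ge t\int_{B(p,t)}|\operatorname{Ric}|^2\ge c_0\nu/64.$$
Now let $r\downarrow\rho(x)$.

Lemma 2 bounds $\|L^*w_i\|$ under either hypothesis, so Theorem B applies. The limit $v$ is harmonic and nonconstant on $\Omega$, so it exceeds $v(y)$ somewhere. This gives $u_i(y_i)<T_i$. Finally, strong convergence on a compact non-flat part of $\Omega$ bounds $\int_{B(y_i,1-c)}|\operatorname{Ric}_{\hat g_i}|^2$ from below, uniformly for small $c$ and large $i$. Together with $V\le2C_1$, this gives the buffering. ∎

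## 6. The base points cannot always lie in $U_{\delta_0}$

This section only justifies the correction in §1. It is not used above.

**Proposition.** *For each $\delta_0\in(0,1)$ there are Yamabe metrics on $S^1\times S^2$, with potentials, that satisfy all hypotheses of Theorem A(II) and for which every blow-up limit based in $U_{\delta_0}$ is flat.*

*Proof.* **The metrics.** For small $m>0$, let $F(t)$ be the positive periodic solution of
$$F''=-F+m/F^2,\qquad (F')^2=1-F^2-2m/F,$$
with its minimum at $t=0$. Let $2P$ be its least period. The metric
$$g_m=dt^2+F^2g_{S^2}\qquad\text{on }(\mathbb R/2P\mathbb Z)\times S^2$$
is a Yamabe metric ([Sc, §2]; see also [K]). Direct computation gives
$$s=6,\qquad |z|=\sqrt6\,m/F^3,\qquad L^*F'=0.$$
As $m\to0$, the differential equation gives the following.

- We have $P\to\pi/2$ and $F\to|\sin t|$, smoothly away from $t=0$. The volume tends to $2\pi^2$, so normalizing it changes only constants.
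- The function $F$ is uniformly comparable to $m+|t|$ on $[-P,P]$. Indeed, $F(0)/m\to2$, $|F'|\le1$, and $(F^2)''=2-4F^2-2m/F\ge\frac12$ where $F\le\frac13$.
- Based at $t=0$, the metrics $m^{-2}g_m$ converge smoothly to the doubled Schwarzschild metric of mass $1$. The function $F/m$ converges to its area radius $\sigma$, and $F'$ converges to the odd function $h=\pm\sqrt{1-2/\sigma}$.

Within distance $r/2$ of any point, for $r\le1$, there is a point where $F\ge cr$. Around it, at scale $cr/2$, the metric is uniformly bi-Lipschitz to a round cylinder of radius at least $cr$. Since the diameters are bounded, (i) follows.

For every $\phi$ of mean $1$, orthogonality gives
$$\|z^T\|\le\|z-L^*(\phi-1)\|=\|L^*\phi+2g_m\|.$$
A normalized bump function supported in $\frac12<t<1$ proves (ii).

**The potentials.** Averaging over isometries gives a potential $u^0$ that is an even function of $t$. It is nonzero by (7). Put $w=u^0/\sup|u^0|$. By Lemma 2, $\|L^*w\|$ is bounded.

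By (4) and Lemma 1, every subsequential limit of $w$ on the Schwarzschild manifold is even and radial, and solves the static equations. An even radial harmonic function is constant. This constant is zero because $\operatorname{Ric}\ne0$. So $w\to0$ locally uniformly at scale $m$.

Fix $\theta\in(\delta_0,1)$. Since $w$ is even and $F'$ is odd, $N(\beta):=\sup|w+\beta F'|\ge1$. The ratio $\beta/N(\beta)$ vanishes at $\beta=0$ and tends to $1/\max|F'|\ge1$ as $\beta\to\infty$. Choose $\beta$ so that it equals $\theta$. Then
$$u=u^0+\beta\,(\sup|u^0|)\,F'$$
is a potential, and $u/\sup|u|\to\theta h$ locally uniformly at scale $m$.

Now $|\theta h|\ge\delta_0$ exactly when $\sigma\ge\sigma_\theta:=2/(1-\delta_0^2/\theta^2)$. So for small $m$, the set $U_{\delta_0}$ misses $\{F/m\le\sigma_\theta/2\}$ and contains $\{2\sigma_\theta\le F/m\le3\sigma_\theta\}$. The integral of $|z|^2$ over the latter set is at least $c(\theta)/m$.

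Choose $\theta_i\downarrow\delta_0$, and then $m_i\to0$ fast enough. Condition (iii) holds, and
$$\inf_{U_{\delta_0}}F/m_i\to\infty.$$

**The blow-ups.** Take any $y_i\in U_{\delta_0}$ and $r_i\to0$, and fix $A,\varepsilon>0$. On $B(y_i,Ar_i)\cap\{F\ge\varepsilon r_i\}$, the bound $|F'|\le1$ gives $F(y_i)\le(1+A/\varepsilon)F$. Hence on this set
$$r_i^2|z|\le\sqrt6\,\varepsilon^{-2}(1+A/\varepsilon)\,\frac{m_i}{F(y_i)}\to0.$$
The set $\{F<\varepsilon r_i\}$ has rescaled volume at most $C\varepsilon^3$, and the rescaled scalar curvature tends to zero. So the rescaled Ricci tensors tend to zero in measure on every ball of fixed radius. On any domain of weak $W^{2,2}$ convergence they also converge weakly in $L^2_{\rm loc}$ to the Ricci tensor of the limit. The limit is therefore flat. ∎

The example uses the permitted freedom in choosing $u$. It does not decide whether base points can always be found in $U_\delta$ for some smaller fixed $\delta>0$. That stronger localization is proved neither here nor in [A1].
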